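# One-variable FL<sub>ec</sub> is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the one-variable fragment of the first-order full Lambek calculus with exchange and contraction, $\mathsf{FL_{ec}}$, is decidable, even in the presence of finitely many hypotheses. The same follows for the quantified relevant logic $\mathsf{LR}$. Our algorithm identifies sequents that agree up to a counting threshold, and a well-quasi-order argument shows that some threshold loses no information. This also yields finite algebraic countermodels. The method extends to a classification of all knotted axioms $a^m\le a^n$: one-variable consequence is decidable exactly when $m<n$ or $n\le1$. In the propositional case, by contrast, it is decidable for every knotted axiom.

## 1. Introduction

When a propositional logic is decidable and its predicate version is not, the first case to examine between them is the fragment with a single individual variable. Its quantifiers can be read as S5-like modalities.

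**Decidability of one-variable fragments.** For classical logic this fragment is S5. For intuitionistic logic it is MIPC [1], which is also decidable [14]. Cintula, Metcalfe and Tokuda [2] extended the correspondence to several substructural logics, including $\mathsf{FL_{ec}}$, by axiomatizing their one-variable fragments with *monadic algebras*.

**Decidability in the presence of contraction.** Contraction lets sequents grow during proof search. Kripke [10] controlled this growth by a well-quasi-order on multisets of subformulas. His method decides propositional $\mathsf{LR}$ [12] and $\mathsf{FL_{ec}}$ [7], although no primitive recursive procedure exists [17]. With quantifiers, theoremhood in the basic contraction-free systems remains decidable [8], but in $\mathsf{FL_{ec}}$ it is undecidable [7]. To our knowledge, decidability of the one-variable fragment of $\mathsf{FL_{ec}}$ has remained open.

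**Knotted axioms.** Contraction $a\le a^2$, weakening $a\le1$ and mingle $a^2\le a$ are instances of the *knotted* axioms $a^m\le a^n$ of Hori, Ono and Schellinx [6]. Van Alten [18] proved that each of these, added to the commutative calculus $\mathsf{FL_e}$, gives a propositional logic with decidable finite consequence.

**Contribution.** We determine exactly when van Alten's theorem extends to one individual variable. If $m<n$ or $n\le1$, finite consequence is decidable, and it stays so when finitely many simple structural axioms are added. In all remaining cases it is undecidable. The restriction on variables is needed in the positive result: it covers intuitionistic logic, whose two-variable fragment is undecidable [9].

**Related work.** We use the residuated frames of Galatos and Jipsen [3] and Okada's semantic method of cut elimination [15]. Well-quasi-orders are used to obtain finite algebras in [3, 18]. Multisets of vectors, which represent our sequents, also describe markings of Petri nets with names [16]. The usual embedding order on them is insufficient here, because weakening is absent. Our undecidability proof uses the zero tests by additive branching of Lincoln, Mitchell, Scedrov and Shankar [11]. Like Galatos and St. John [4], we need an encoding of counters that withstands a structural rule. Ours must rely on quantifiers, since the underlying propositional logics are decidable.

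**Organization.** Sect. 2 states the main theorem and Sect. 3 explains the obstacles. Sect. 4 reduces derivability to a closure problem, for which Sect. 5 introduces finite approximations. Sect. 6 gives the algorithm and Sect. 7 its termination. Sect. 8 constructs finite countermodels, Sect. 9 treats the undecidable cases, and Sect. 10 concludes. Proofs are in the Appendix.

## 2. Preliminaries: The Logics

Formulas are built from predicates and individual variables using $\wedge,\vee,\cdot,\to,1,\bot,\forall,\exists$. There are no function symbols and no equality. The constant $f$ of $\mathsf{FL_e}$ has no special axioms, so we treat it as a nullary predicate. A ***one-variable formula*** uses only the variable $x$ and predicates of arity at most one. We write $A^k$ for a $k$-fold product, with $A^0=1$.

A sequent $\Gamma\Rightarrow C$ has a finite multiset as its antecedent. First-order $\mathsf{FL_e}$ has the axioms $A\Rightarrow A$, $\ \Rightarrow1$ and $\Gamma,\bot\Rightarrow C$, the cut rule, and the following rules. In the starred rules, $y$ is not free in the conclusion.

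$$\frac{\Gamma\Rightarrow C}{\Gamma,1\Rightarrow C}\qquad \frac{\Gamma,A,B\Rightarrow C}{\Gamma,A\cdot B\Rightarrow C}\qquad \frac{\Gamma\Rightarrow A\quad\Delta\Rightarrow B}{\Gamma,\Delta\Rightarrow A\cdot B}\qquad \frac{\Gamma\Rightarrow A\quad\Delta,B\Rightarrow C}{\Gamma,\Delta,A\to B\Rightarrow C}\qquad \frac{\Gamma,A\Rightarrow B}{\Gamma\Rightarrow A\to B}$$

$$\frac{\Gamma,A_i\Rightarrow C}{\Gamma,A_1\wedge A_2\Rightarrow C}\qquad \frac{\Gamma\Rightarrow A\quad\Gamma\Rightarrow B}{\Gamma\Rightarrow A\wedge B}\qquad \frac{\Gamma,A\Rightarrow C\quad\Gamma,B\Rightarrow C}{\Gamma,A\vee B\Rightarrow C}\qquad \frac{\Gamma\Rightarrow A_i}{\Gamma\Rightarrow A_1\vee A_2}$$

$$\frac{\Gamma,A(y)\Rightarrow C}{\Gamma,\forall xA\Rightarrow C}\qquad \frac{\Gamma\Rightarrow A(y)}{\Gamma\Rightarrow\forall xA}{*}\qquad \frac{\Gamma,A(y)\Rightarrow C}{\Gamma,\exists xA\Rightarrow C}{*}\qquad \frac{\Gamma\Rightarrow A(y)}{\Gamma\Rightarrow\exists xA}$$

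A ***simple inequality*** has the form $a_1\cdots a_r\le t_1\vee\dots\vee t_s$, where the $a_i$ are distinct letters and each $t_j$ is a possibly empty product of them, with repetitions allowed.

**Definition 2.1.** Let $m\ge1$, $n\ge0$, $m\ne n$, and let $E$ be a finite set of simple inequalities. The logic $L(m,n,E)$ extends first-order $\mathsf{FL_e}$ by all sequents $A^m\Rightarrow A^n$ and all instances of $E$, reading $\le$ as $\Rightarrow$.

We write $T\vdash F$ if $\Rightarrow F$ is derivable with the additional axioms $\Rightarrow H$ for $H\in T$. The ***one-variable consequence problem*** asks whether $T\vdash F$, given a finite set $T$ of one-variable sentences and a one-variable formula $F$. Derivations may use any number of variables.

Thus $\mathsf{FL_{ec}}$ is $L(1,2,\emptyset)$.

**Theorem 2.2 (Main theorem).**

a) *If $m<n$ or $n\le1$, the one-variable consequence problem of $L(m,n,E)$ is decidable for every $E$.*

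b) *If $m>n\ge2$, the one-variable consequence problem of $L(m,n,\emptyset)$ is $\Sigma^0_1$-complete.*

Write $\neg A$ for $A\to f$. Adding the axioms $\neg\neg A\Rightarrow A$ to $\mathsf{FL_{ec}}$ gives quantified $\mathsf{LR}$, relevant logic without distribution, with constants.

**Corollary 2.3.** *Theorem 2.2a remains true when the axioms $\neg\neg A\Rightarrow A$ are added. In particular, the one-variable fragment of quantified $\mathsf{LR}$ is decidable.*

The knotted axiom is equivalent to the simple inequality

$$a_1\cdots a_m\ \le\bigvee_{k_1+\dots+k_m=n}a_1^{k_1}\cdots a_m^{k_m}.\tag{1}$$

For one direction, put $a=a_1\vee\dots\vee a_m$ and distribute products over joins. For the other, identify the $a_i$. Let $E^+$ be $E$ together with (1).

## 3. Why Does the Propositional Argument Fail?

**The number of variables.** A propositional antecedent is a vector of multiplicities, of a dimension fixed by the input. This is what makes Kripke's argument work. With contraction, however, a hypothesis $\exists xP(x)$ produces $P(y_1),P(y_2),\dots$ for arbitrarily many fresh variables. Other hypotheses can then add formulas to each of them. An antecedent becomes a *multiset* of vectors, one for each variable.

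**Variables that all look different.** Consider the antecedents

$$P(y_0),\quad P(y_1),Q(y_1),\quad P(y_2),Q(y_2),Q(y_2),\quad\dots\tag{2}$$

with $k$ variables, where $y_i$ carries $i$ copies of $Q$. If $m,n\ge2$, applying the knotted axiom to identical vectors does not change $k$, because there are no identical vectors. It is therefore unclear whether large values of $k$ can be distinguished.

The answer depends on the direction of the axiom. For $m<n$, inequality (1) and the quantifier rules let a few small vectors absorb many large ones. For $m>n\ge2$, the antecedents (2) form a reliable counter.

## 4. From Sequents to Models

Fix $L(m,n,E)$, $T$ and $F$. From now on, "derivable" allows the axioms from $T$. Let $\Sigma$ be the set of subformulas of $T\cup\{F\}$. A ***$\Sigma$-formula*** is a member of $\Sigma$ in which the free occurrences of $x$, if any, have been replaced by some variable. A ***$\Sigma$-sequent*** consists of $\Sigma$-formulas.

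**Definition 4.1 (Saturated set).** An ***analytic instance*** is an instance, consisting of $\Sigma$-sequents, of an axiom or non-cut rule of $\mathsf{FL_e}$, or of one of the rules

$$\frac{\Gamma,H\Rightarrow C}{\Gamma\Rightarrow C}\ (H\in T)\qquad\qquad \frac{\{\Gamma,t_j(\Gamma_1,\dots,\Gamma_r)\Rightarrow C\}_{j\le s}}{\Gamma,\Gamma_1,\dots,\Gamma_r\Rightarrow C}.$$

There is one rule of the second kind for each inequality in $E^+$, with products read as multiset unions. A set of $\Sigma$-sequents is ***saturated*** if it contains the conclusion of every analytic instance whose premises it contains.

A ***frame*** consists of a commutative monoid $W$ with unit $\varepsilon$, a set $Z$ of *tests*, and a relation $R\subseteq W\times Z$. We require that for all $w,z$ there is a test $z'$ such that $ww'\mathrel Rz\iff w'\mathrel Rz'$ for all $w'$. We say that $w$ *passes* $z$ if $w\mathrel Rz$. For $U\subseteq W$, let $\gamma U$ be the set of elements that pass every test passed by all members of $U$. Call $U$ *closed* if $U=\gamma U$.

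**Lemma 4.2** ([3])**.** *The closed sets of a frame form a complete commutative residuated lattice. Meets are intersections, joins are closures of unions, and*

$$U\cdot V=\gamma(UV),\quad U\to V=\{w:wU\subseteq V\},\quad 1=\gamma\{\varepsilon\},\quad\bot=\gamma\emptyset.$$

*A simple inequality holds in this lattice provided that, for all $w_1,\dots,w_r$, every test passed by all the $t_j(w_1,\dots,w_r)$ is passed by $w_1\cdots w_r$.*

Interpret predicates over a nonempty domain in such a lattice, and quantifiers as meets and joins. A formula is *true* if its value is at least $1$. The calculus is sound, by the usual induction, whenever $E^+$ holds and $T$ is true.

**Proposition 4.3.** *The set $\mathcal D$ of derivable $\Sigma$-sequents is the least saturated set.*

## 5. Blocks and Profiles

Put $\mu=\min(m,n)$ and $p=m\,|m-n|$. Thus $p\ge m$, and $p$ is a multiple of $|m-n|$. Let $A_1,\dots,A_d$ be the members of $\Sigma$ in which $x$ is free.

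**Definition 5.1 (Block).** The ***block*** of a variable $y$ in a $\Sigma$-sequent is the vector in $\mathbb N^d$ that counts the occurrences of $A_1(y),\dots,A_d(y)$ in the antecedent. A ***side variable*** is free in the antecedent but not in the succedent. The ***main block*** is the block of the free variable of the succedent, or the zero vector if the succedent is a sentence.

For $u\in\mathbb N^d$ and a finite multiset $S$ of vectors, define the formulas

$$u(y)=\prod_iA_i(y)^{u_i},\qquad \Diamond S=\prod_{u\in S}\exists x\,u(x).$$

Given a $\Sigma$-sequent $s$, rename its free variables so that its succedent $C$ belongs to $\Sigma$. Let $\|s\|$ be the product of the sentences in its antecedent, of $u(x)$ for its main block $u$, and of $\Diamond S$ for the multiset $S$ of blocks of its side variables. By the product and quantifier rules, $s$ is derivable iff $\|s\|\Rightarrow C$ is.

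For $t\ge1$, write $a\equiv_tb$ if either $a=b$, or $a,b\ge t$ and $a\equiv b\pmod p$. This is a congruence of $(\mathbb N,+)$ of finite index. We extend it to vectors coordinatewise.

**Definition 5.2 (Profile).** The ***$t$-profile*** of a $\Sigma$-sequent records:

- its succedent, up to renaming the free variable;
- the multiplicity of each sentence in its antecedent, modulo $\equiv_t$;
- its main block, modulo $\equiv_t$;
- for each $\equiv_t$-class of vectors, the number of side variables with a block in that class, modulo $\equiv_t$.

There are finitely many $t$-profiles for each $t$.

## 6. Search Algorithm

Let $\mathcal D_t$ be the least saturated set in which membership depends only on the $t$-profile. Proposition 4.3 gives $\mathcal D\subseteq\mathcal D_t$. The inclusion may be strict, since identifying sequents can introduce spurious derivations.

**Lemma 6.1.** *The set of $t$-profiles of members of $\mathcal D_t$ is computable from $T$, $F$ and $t$.*

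> **Algorithm.** Start with $t=1$.
>
> 1. If $\Rightarrow F$ is not in $\mathcal D_t$, answer $T\nvdash F$.
> 2. If one of the first $t$ derivations, in a fixed effective enumeration, ends in $\Rightarrow F$, answer $T\vdash F$.
> 3. Otherwise increase $t$ by one and return to Step 1.

Both answers are correct, for all $m$ and $n$.

## 7. Termination

In this section and the next, assume that $m<n$ or $n\le1$.

On $\mathbb N$, let $a\preceq b$ mean that either $a=b$, or $\mu\le a\le b$ and $a\equiv b\pmod p$. By Dickson's lemma, its coordinatewise extension to $\mathbb N^d$ is a *well-quasi-order*: every infinite sequence has an infinite increasing subsequence. Here and below, "increasing" is meant weakly. By Higman's lemma [5], finite multisets of vectors are well-quasi-ordered by ***embedding***, that is, by the existence of an injection sending each vector to one that is $\preceq$-above it.

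For formulas, define

$$A\sqsubseteq B\quad\text{iff}\quad\begin{cases}A\Rightarrow B\text{ is derivable},&\text{when }m<n,\\ B\Rightarrow A\text{ is derivable},&\text{when }m>n.\end{cases}$$

This preorder is compatible with products and with $\exists$. The knotted axiom gives $A^a\sqsubseteq A^b$ whenever $a\preceq b$. Hence $u\preceq v$ implies $u(y)\sqsubseteq v(y)$.

For multisets, write $S\sqsubseteq S'$ if $\Diamond S\sqsubseteq\Diamond S'$. This relation is compatible with multiset union. An embedding need not give $S\sqsubseteq S'$, because it says nothing about the vectors outside its image. The next lemma deals with those.

**Lemma 7.1 (Absorption).** *Let $u_1,\dots,u_\mu,w_1,\dots,w_p\in\mathbb N^d$. Suppose that in each coordinate one of the following holds:*

- *all $\mu+p$ entries are equal;*
- *all entries are at least $\mu$ and congruent modulo $p$, and each $w$-entry is at least $\mu+p$ times each $u$-entry.*

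*Then $\{u_1,\dots,u_\mu\}\sqsubseteq\{u_1,\dots,u_\mu,w_1,\dots,w_p\}$.*

This lemma is the only place where the assumption on $m$ and $n$ is used directly.

**Proposition 7.2.** *The relation $\sqsubseteq$ is a well-quasi-order on finite multisets of vectors in $\mathbb N^d$.*

**Theorem 7.3 (Threshold).** *There is a $t$ such that derivability of a $\Sigma$-sequent depends only on its $t$-profile.*

For this $t$ we have $\mathcal D_t=\mathcal D$. So the algorithm stops in Step 1 if $T\nvdash F$, and it stops in Step 2 if $T\vdash F$. This proves Theorem 2.2a.

## 8. Countermodel Construction

A ***monadic algebra*** is a commutative residuated lattice $\mathbf A$ with a subalgebra $\mathbf A_0$ such that every $a\in\mathbf A$ has a greatest element $\Box a$ of $\mathbf A_0$ below it and a least element $\Diamond a$ of $\mathbf A_0$ above it. One-variable formulas are evaluated by sending unary predicates into $\mathbf A$ and nullary predicates into $\mathbf A_0$, and by reading $\forall x,\exists x$ as $\Box,\Diamond$.

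**Theorem 8.1.** *If $T\nvdash F$, there is a finite monadic algebra satisfying $E^+$, with a valuation that makes $T$ true and $F$ not true.*

For $\mathsf{FL_{ec}}$, in the language without $\bot$, one-variable first-order consequence coincides with consequence over monadic $\mathsf{FL_{ec}}$-algebras [2]. Theorem 8.1 therefore shows that finite algebras suffice for consequence from finitely many hypotheses.

## 9. The Undecidable Cases

Now let $m>n\ge2$ and $E=\emptyset$.

A two-counter machine has finitely many instructions. Each leads from a state $q$ to a state $q'$ and increments, decrements or zero-tests a counter $c\in\{1,2\}$. Whether $(q_s,0,0)$ can reach $(q_h,0,0)$ is $\Sigma^0_1$-complete [13]. We may assume that each state $q$ stores parities $e_c(q)\in\{0,1\}$, which are zero at $q_s$ and $q_h$, and that $e_c$ is flipped exactly by the increments and decrements of $c$.

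We use unary predicates $P_{c,0},P_{c,1}$ and $Q_c$. Their atoms are the ***flags*** and the ***tokens*** of $c$, respectively. The nullary ***control atoms*** are the states, an atom $r_I$ for each increment or decrement $I$, and atoms $z_{c,e}$. There is one further nullary atom $g$.

In state $q$, the value $k$ of counter $c$ is represented as in (2): there are distinct $y_0,\dots,y_{k-1}$, and $y_i$ carries one flag $P_{c,e_c(q)}$ and $i$ tokens.

For an instruction $I$ from $q$ to $q'$ on counter $c$, abbreviate

$$P=P_{c,e_c(q)},\quad P'=P_{c,1-e_c(q)},\quad Q=Q_c,\quad z=z_{c,e_c(q)}.$$

The theory $T$ contains the following sentences for each $I$.

| Instruction | Entry | Transfer | Exit |
|---|---|---|---|
| increment | $q\to\exists x(r_I\cdot P'(x))$ | $\forall x(r_I\cdot P(x)\to r_I\cdot P'(x)\cdot Q(x))$ | $r_I\to q'\vee z$ |
| decrement | $\forall x(q\cdot P(x)\to r_I)$ | $\forall x(r_I\cdot P(x)\cdot Q(x)\to r_I\cdot P'(x))$ | $r_I\to q'\vee z$ |
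| zero test | $q\to q'\vee z$ | | |

It also contains $q_h\to g$, all $z_{c,e}\to g$, and the erasing sentences $\forall x(z_{c,e}\cdot X(x)\to z_{c,e})$ for each of our unary predicates $X\ne P_{c,e}$.

**Lemma 9.1.** *If $(q_s,0,0)$ reaches $(q_h,0,0)$, then $T\vdash q_s\to g$.*

For the converse, a derivation might use (1) to alter a counter. We show that one of the resulting premises then has too few tokens on its lowest variables, and that this shortage persists along some branch.

**Lemma 9.2.** *If $(q_s,0,0)$ does not reach $(q_h,0,0)$, then $T\nvdash q_s\to g$.*

Since derivability is recursively enumerable, the two lemmas prove Theorem 2.2b.

## 10. Conclusion

One-variable consequence is decidable for $\mathsf{FL_{ec}}$ and $\mathsf{LR}$, and the condition "$m<n$ or $n\le1$" is the exact boundary among the knotted extensions of $\mathsf{FL_e}$. On the decidable side, derivability can count formulas and variables only up to a threshold and a period. On the other side, variables with different numbers of formulas support exact counting.

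Two questions remain. Theorem 2.2b uses hypotheses, so it does not settle theoremhood when $m>n\ge2$. Also, our termination proof gives no explicit complexity bound. One-variable $\mathsf{FL_{ec}}$ inherits the non-primitive-recursive lower bound of [17], but we do not know its exact complexity.

## Appendix

### A. Proofs from Section 2

**Proof of Corollary 2.3.** We use the Kolmogorov translation. Let $A^\kappa$ result from putting $\neg\neg$ before every subformula of $A$. This preserves one-variable formulas. We claim that $F$ follows from $T$ with the double negation axioms iff $T^\kappa\vdash F^\kappa$ without them.

With those axioms, $A$ and $A^\kappa$ are equivalent, which gives one direction. For the other, we use three facts of $\mathsf{FL_e}$:

- $A\Rightarrow\neg\neg A$ is derivable;
- from $\Gamma,A\Rightarrow\neg B$ one can derive $\Gamma,\neg\neg A\Rightarrow\neg B$;
- $\neg\neg f$ is equivalent to $f$.

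Translate a derivation sequent by sequent. Identity axioms and cuts are preserved. The first fact handles right rules. The second handles left rules, since every translated succedent is a negation. An instance of $E^+$ at formulas $B_i$ translates to a consequence of its instance at the $B_i^\kappa$, by these translated rules. Finally, the three facts make $(\neg\neg A)^\kappa$ equivalent to $A^\kappa$. ∎

### B. Proofs from Section 4

**Proof of Proposition 4.3.** The two additional rules of Definition 4.1 are derivable using cut, so $\mathcal D$ is saturated.

Let $X$ be saturated. Form the frame whose monoid consists of the finite multisets of $\Sigma$-formulas and whose tests are the $\Sigma$-sequents. A multiset $\Gamma$ passes $\Delta\Rightarrow C$ iff $(\Gamma,\Delta\Rightarrow C)\in X$. By saturation and Lemma 4.2, its lattice satisfies $E^+$.

For a $\Sigma$-formula $A$, let $\langle A\rangle$ be the closed set $\{\Gamma:(\Gamma\Rightarrow A)\in X\}$. Take the variables as the domain, with the identity assignment. Give each atomic $\Sigma$-formula $A$ the value $\langle A\rangle$, and other atoms arbitrary values. Writing $[A]$ for the value of $A$, we show by induction that

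$$A\in[A]\subseteq\langle A\rangle.\tag{3}$$

Atoms use the identity axiom, and the constants use their axioms and rules.

- *Product.* The multiset $A,B$ belongs to $[A\cdot B]$, so the formula $A\cdot B$ does too, by the left rule. The right rule gives $[A][B]\subseteq\langle A\cdot B\rangle$.
- *Implication.* If $\Gamma\in[A]\subseteq\langle A\rangle$, the left rule puts $\Gamma,A\to B$ in $\gamma\{B\}\subseteq[B]$. If $\Gamma\in[A\to B]$, then $\Gamma,A$ is in $[B]\subseteq\langle B\rangle$, and the right rule applies.
- *Universal quantifier.* The left rule puts $\forall xA$ in $\gamma\{A(y)\}\subseteq[A(y)]$ for every $y$. If $\Gamma\in[\forall xA]$, then $\Gamma\in\langle A(y)\rangle$ for a fresh $y$, and the right rule applies.
- *Existential quantifier.* A test passed by every $A(y)$ is passed by $\exists xA$, by the left rule with $y$ fresh. The right rule gives $[A(y)]\subseteq\langle\exists xA\rangle$ for every $y$.

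The cases of $\wedge$ and $\vee$ are like those of $\forall$ and $\exists$, with both components in place of a fresh instance.

For $H\in T$, saturation gives $\varepsilon\in\gamma\{H\}\subseteq[H]$, so $T$ is true. If $\Gamma\Rightarrow C$ belongs to $\mathcal D$, then (3) and soundness give $\Gamma\in\prod_{A\in\Gamma}[A]\subseteq[C]\subseteq\langle C\rangle$. Hence $\mathcal D\subseteq X$. ∎

### C. Proofs from Section 6

**Proof of Lemma 6.1.** It suffices to compute the tuples of profiles realized by the premises and conclusion of an analytic instance. The required set is then a least fixed point on a finite set.

An instance is specified by a rule, its explicitly displayed formulas, and a bounded number of context multisets. The displayed formulas have at most three free variables in total. Call these variables *special*. Every antecedent in the instance consists of displayed formulas and a sum of copies of the contexts.

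First, in each context, replace each multiplicity by the least number $\equiv_t$-equivalent to it. This preserves all profiles, since $\equiv_t$ is an additive congruence. Each non-special variable now has one of finitely many *patterns*, where its pattern lists its blocks in the different contexts.

Next, delete non-special variables so that the number with each nonzero pattern becomes the least equivalent number. In every sequent of the instance, the number of non-special side variables with blocks in a given class is a sum of these numbers. So all profiles are again preserved.

Neither step violates an eigenvariable condition. Thus every realized tuple is realized by an instance of computably bounded size. There are finitely many such instances up to renaming. ∎

### D. Proofs from Section 7

**Proof of Lemma 7.1.** There are three cases.

*Case $n=0$.* Here $\mu=0$. Let $J=\bigvee_j\exists x\,w_j(x)$. Then $\Diamond\{w_1,\dots,w_p\}\Rightarrow J^p$ and $J^p\Rightarrow1$ are derivable.

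*Case $m>n=1$.* Here $\mu=1$, and $u_1\preceq w_j$ for every $j$. So $\Diamond\{u_1,w_1,\dots,w_p\}$ implies $(\exists x\,u_1(x))^{1+p}$, which implies $\exists x\,u_1(x)$.

*Case $m<n$.* Here $\mu=m$. Write $S$ for the multiset of all $m+p$ vectors. Choose distinct variables $y_1,\dots,y_m$ and put $J=\bigvee_i u_i(y_i)$. The product $\prod_i u_i(y_i)$ implies $J^m$, hence $J^{m+p}$, and hence

$$\bigvee_{k_1+\dots+k_m=m+p}\ \prod_i u_i(y_i)^{k_i}.$$

We show that every disjunct implies $\Diamond S$. At most $m\le p$ of the $k_i$ are nonzero. We can therefore partition $S$ into groups $G_i$ of sizes $k_i$ so that each nonempty group contains some $w_j$. Let $v_i$ be the sum of the vectors in $G_i$.

If $k_i>0$, then $k_iu_i\preceq v_i$. Indeed, in a coordinate of the first kind the two entries are equal. In a coordinate of the second kind they are at least $\mu$ and congruent modulo $p$, and the entry of $w_j$ alone is at least that of $k_iu_i$.

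Consequently $u_i(y_i)^{k_i}$ implies $v_i(y_i)$. This in turn implies $\Diamond G_i$, using $y_i$ as the witness for every quantifier. If $k_i=0$, both $u_i(y_i)^{k_i}$ and $\Diamond G_i$ are $1$.

We have derived $\prod_i u_i(y_i)\Rightarrow\Diamond S$. Since the $y_i$ are distinct, the left rule for $\exists$ gives $\Diamond\{u_1,\dots,u_m\}\Rightarrow\Diamond S$. ∎

**Proof of Proposition 7.2.** We must find an increasing subsequence of any sequence $(S_j)$. We repeatedly split every $S_j$ into the same finite number of parts and pass to a subsequence for one part after another. This suffices because $\sqsubseteq$ is compatible with union.

Call a sequence *regular* if its coordinates are divided into *fixed*, *escaping* and *free* ones, subject to these conditions:

- In a fixed coordinate, all vectors of all $S_j$ have the same entry.
- In any other coordinate, all entries are at least $\mu$ and congruent modulo $p$.
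- In an escaping coordinate, for each $K$, all entries in $S_j$ exceed $K$ for all sufficiently large $j$.

Regularity passes to subsequences and submultisets. Any sequence splits into finitely many regular ones: classify each entry by its value if it is below $\mu$, and otherwise by its residue, and declare the coordinates of the latter kind free.

We treat regular sequences by induction on the number of free coordinates. The *norm* of a vector is its largest free entry, or $0$ if there are no free coordinates.

*Case 1: for some $K$, infinitely many $S_j$ contain at least $\mu$ vectors of norm at most $K$.*

Pass to these $S_j$, and choose $\mu$ such vectors to form $U_j$. Among the remaining vectors, let $H_j$ contain those whose free entries are all at least $(\mu+p)K$, and let $R_j$ contain the others.

Split $R_j$ according to the first free coordinate whose entry is below $(\mu+p)K$, and the value of that entry. In each part this coordinate becomes fixed. By induction we may assume that $(R_j)$ is increasing. If there are no free coordinates, $R_j$ is empty and no induction is needed.

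Pass to a further subsequence with the following properties.

1. The $U_j$, listed as $\mu$-tuples, increase coordinatewise under $\preceq$. This uses Dickson's lemma.
2. Each $H_j$ embeds into $H_{j+1}$, and all the sizes $|H_j|$ are congruent modulo $p$. This uses Higman's lemma.
3. In every escaping coordinate, each entry of $H_{j+1}$ is at least $\mu+p$ times each entry of $U_j$.

Let $H'$ be the image of $H_j$ in $H_{j+1}$, so that $H_j\sqsubseteq H'$. The vectors outside $H'$ can be divided into batches of size $p$. Each batch, together with $U_j$, satisfies the hypothesis of Lemma 7.1. Hence

$$U_j+H_j\ \sqsubseteq\ U_j+H'\ \sqsubseteq\ U_j+H_{j+1}\ \sqsubseteq\ U_{j+1}+H_{j+1},$$

and so $S_j\sqsubseteq S_{j+1}$.

*Case 2: there is no such $K$.*

Then $\mu\ge1$. Let $U_j$ consist of $\mu-1$ vectors of least norm in $S_j$, or of all vectors if there are fewer. These multisets have bounded size, so Dickson's lemma makes them increasing on a subsequence.

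For every $K$, all remaining vectors have norm above $K$ once $j$ is large. If there are no free coordinates, this means that eventually no vectors remain. Otherwise, split the remaining vectors according to the first free coordinate at which their norm is attained. In each part this coordinate is escaping, so the induction hypothesis applies. ∎

**Proof of Theorem 7.3.** For $t\ge\max(\mu,1)$, a *$t$-extension* of a sequent $s$ is a sequent $s^+$ obtained in one of two ways:

- add $p$ copies of a formula that occurs at least $t$ times in the antecedent;
- add $p$ fresh side variables with block $u$, where at least $t$ side variables already have block $u$.

Two sequents with the same $t$-profile are connected by $t$-extensions, their inverses and renaming. To see this, first reduce all multiplicities to their least representatives, and then do the same for the number of side variables with each block. So it suffices to find a $t$ for which $s$ is derivable iff $s^+$ is, for all $t$-extensions.

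Write $s\sqsubseteq s'$ if the succedents agree up to renaming and $\|s\|\sqsubseteq\|s'\|$. We always have $s\sqsubseteq s^+$. Derivability is inherited downwards along $\sqsubseteq$ if $m<n$, and upwards if $m>n$. It therefore changes at most once along any $\sqsubseteq$-chain.

Suppose that no $t$ works. For each large $j$, choose a $j$-extension $s_j^+$ of some $s_j$ such that exactly one of the two is derivable. Let $a_j\ge j$ be the multiplicity, or the number of variables, that the extension increases.

Pass to a subsequence on which the succedent, up to renaming, and the kind of extension are constant. For the first kind, also fix the member of $\Sigma$ concerned, and whether it occurs as a sentence, in the main block, or in a side block.

Describe $s_j$ by the following data:

- its sentence multiplicities and its main block;
- the affected side block, if there is one;
- the number $a_j$;
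- the multiset of blocks of the unaffected side variables.

By Dickson's lemma and Proposition 7.2, all these components increase on a subsequence. Since $a_j\to\infty$, this subsequence contains $i<j$ with $a_i+p\preceq a_j$. Comparing components then gives $s_i^+\sqsubseteq s_j$. Derivability thus changes twice along

$$s_i\sqsubseteq s_i^+\sqsubseteq s_j\sqsubseteq s_j^+,$$

which is a contradiction. ∎

### E. Proofs from Section 8

**Proof of Theorem 8.1.** Call all variables other than $x$ *anonymous*. Let $W$ consist of the finite multisets of $\Sigma$-formulas, up to renaming anonymous variables. Multiply by renaming the anonymous variables apart and taking the union. The tests are the $\Sigma$-sequents. An element $w$ passes $\Delta\Rightarrow C$ iff $w,\Delta\Rightarrow C$ is derivable when their anonymous variables are kept apart.

This is a frame. Let $\mathbf A$ be its lattice of closed sets. We will use the fact that derivability is preserved by identifying free variables.

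*Finiteness.* Take $t$ from Theorem 7.3. The tests passed by $w$ depend only on its sentence multiplicities, its block at $x$, and the number of anonymous blocks in each class, all modulo $\equiv_t$. Hence there are finitely many closed sets.

*The inequalities.* Suppose that all $t_j(w_1,\dots,w_r)$ pass a test. In each of these sequents, identify the corresponding anonymous variables in the different copies of each $w_i$. The results are the premises of an analytic instance, whose conclusion says that $w_1\cdots w_r$ passes the test. So $\mathbf A$ satisfies $E^+$ by Lemma 4.2.

*The subalgebra.* Let $w^\circ$ result from renaming the free occurrences of $x$ in $w$ to a fresh anonymous variable, and define $z^\circ$ for tests in the same way. Renaming and identification of variables give

$$w^\circ\mathrel Rz\iff w\mathrel Rz^\circ,\qquad w\in\gamma\{w^\circ\},\qquad (uv)^\circ\in\gamma\{u^\circ v^\circ\}.\tag{4}$$

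Let $\mathbf A_0$ consist of the closed sets $U$ with $U^\circ\subseteq U$.

If any set $U$ satisfies $U^\circ\subseteq\gamma U$, then $\gamma U\in\mathbf A_0$. Indeed, suppose that all of $U$ passes $z$. Then $U^\circ$ passes $z$, so $U$ passes $z^\circ$. Hence $\gamma U$ passes $z^\circ$, and $(\gamma U)^\circ$ passes $z$.

Together with (4), this shows that $\mathbf A_0$ contains $1$ and $\bot$ and is closed under joins and products. It clearly contains $W$ and is closed under intersections. For implication, let $U,V\in\mathbf A_0$, $w\in U\to V$ and $u\in U$. Then $wu^\circ\in V$, so $w^\circ u^\circ=(wu^\circ)^\circ\in V$. By (4), $w^\circ u\in V$. Thus $w^\circ\in U\to V$.

So $\mathbf A_0$ is a subalgebra containing the top and bottom elements. By finiteness, $\Box$ and $\Diamond$ exist.

*The valuation.* For $A\in\Sigma$, let $\langle A\rangle=\{w:w\Rightarrow A\text{ is derivable}\}$, and give atoms these values. For a sentence $A$, both $\langle A\rangle$ and $\gamma\{A\}$ belong to $\mathbf A_0$. We prove (3) for members of $\Sigma$. The propositional cases are as in Appendix B.

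For $\forall xA$, the left rule gives $\gamma\{\forall xA\}\subseteq[A]$, so $\forall xA\in\Box[A]$. If $w\in\Box[A]$, then $w^\circ\in[A]\subseteq\langle A\rangle$. Since $x$ is not free in $w^\circ$, the right rule and renaming give $w\in\langle\forall xA\rangle$.

For $\exists xA$, the right rule gives $[A]\subseteq\langle\exists xA\rangle$, so $\Diamond[A]\subseteq\langle\exists xA\rangle$. Also $A^\circ\in\Diamond[A]$, and the left rule gives $\exists xA\in\gamma\{A^\circ\}$.

As in Appendix B, (3) makes $T$ true. It also gives $\varepsilon\notin[F]$, because $\Rightarrow F$ is not derivable. ∎

### F. Proofs from Section 9

**Proof of Lemma 9.1.** Let $\Gamma$ consist of a state and representations of two counter values. We show that $\Gamma\Rightarrow g$ is derivable whenever this configuration reaches $(q_h,0,0)$, by induction on the length of the run. The empty run uses $q_h\to g$.

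For an increment, apply the entry sentence with a fresh witness, and then transfer each old flag. For a decrement, apply the entry sentence to $y_0$, and then transfer each remaining flag. In both cases, the $q'$-branch of the exit sentence represents the next configuration. The $z$-branch contains no $P$-flag, so its unary atoms can be erased and $z\to g$ applies.

A successful zero test has the same two branches, with no transfers. ∎

**Proof of Lemma 9.2.** Call a machine configuration *losing* if it cannot reach $(q_h,0,0)$. Every successor of a losing configuration is losing. Let $W$ be the monoid of finite multisets of control atoms, flags and tokens over an infinite domain.

*Heights.* Suppose that $w\in W$ has exactly one control atom, and that it is a state or some $r_I$. The *target* of $w$ is that state, or the state to which $I$ leads. If the control atom is $r_I$, the $P$-flags of $I$ are *pending*. Otherwise no flags are pending.

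Call $w$ *well formed* if each non-pending flag of each counter $c$ has parity $e_c(q)$, where $q$ is the target. The *height* of a domain element $y$ for counter $c$ is

$$(\text{number of tokens of }c\text{ at }y)+\delta\cdot(\text{number of pending flags of }c\text{ at }y),$$

where $\delta=1$ during an increment and $\delta=-1$ during a decrement.

The counter is ***exact with value $k$*** if all its atoms lie on distinct elements $y_0,\dots,y_{k-1}$, and each $y_i$ has exactly one flag and height $i$.

The counter is ***short*** if there are distinct *witnesses* $y_0,\dots,y_j$, with $j\ge0$, such that:

- each $y_i$ with $i<j$ has exactly one flag and height at most $i$;
- $y_j$ has either exactly one flag and height below $j$, or exactly two flags and height at most $2j$.

*The model.* Let $\mathcal B\subseteq W$ consist of:

1. the multisets with no control atom;
2. those with exactly one control atom, of the form $z_{c,e}$, and at least one $P_{c,e}$-flag;
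3. the well-formed multisets with a short counter;
4. the well-formed multisets with two exact counters whose values, together with the target, form a losing configuration.

Form the frame with tests $W$, in which $w$ passes $v$ iff $wv\notin\mathcal B$. Give $g$ the closed value $W\setminus\mathcal B$, and every other atom $\alpha$ the value $\gamma\{\alpha\}$.

By assumption $q_s\in\mathcal B$, so $q_s\to g$ is not true. It remains to verify (1) and $T$.

*Verification of (1).* Let $w_0w_1\cdots w_m\in\mathcal B$. Call $w_1,\dots,w_m$ the *factors*. By Lemma 4.2, it suffices to select $n$ factors, with repetitions allowed, whose product with $w_0$ belongs to $\mathcal B$.

If there is no control atom, any selection works. If the control atom lies in a factor, omit that factor. So assume that it lies in $w_0$. In case 2, make a selection that retains a $P_{c,e}$-flag. In cases 3 and 4, every selection is well formed, and we may assume that some factor is nonempty.

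In case 3, consider the witnesses of a short counter. In case 4, consider the elements $y_i$ of a counter that has an atom in some factor. Call $y_i$ *touched* if some factor contains one of its atoms for this counter. If none is touched, we are in case 3 and every selection is short.

Otherwise let $y_i$ be the first touched element. The earlier ones are unaffected by any selection. We make $y_0,\dots,y_i$ witness shortness.

- Suppose that $y_i$ has two flags. Select $n$ different factors, including those that contain its flags. This is possible because $n\ge2$. Both flags remain, and the height does not increase.
- Suppose that $y_i$ has one flag, and that some factor contains a token of $y_i$ but not its flag. Select $n$ different factors, omitting that one and retaining the flag. This is possible because $m>n$. The height falls below $i$.
- Otherwise the single flag lies in a factor $w_a$, and no other factor touches $y_i$. Select $w_a$ twice, together with $n-2$ other factors. Now $y_i$ has two flags. The contribution of $w_a$ to its height doubles, and the nonnegative contribution of $w_0$ is unchanged. Its height is therefore at most $2i$.

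*Verification of $T$.* The sentences ending in $g$ are true because $q_h\notin\mathcal B$ and $z_{c,e}\notin\mathcal B$.

Every instance of any other sentence has a product of atoms $\alpha$ on the left, and a join of such products $\beta_i$ on the right. An existential quantifier counts as a join over the domain. We must show that $w\alpha\in\mathcal B$ implies $w\beta_i\in\mathcal B$ for some $i$. Since $\alpha$ contains a control atom, case 1 does not occur.

*Erasing* preserves the flag required in case 2.

*Transfer* preserves well-formedness, the target, all heights, and the number of flags at each element. It therefore preserves cases 3 and 4.

*Exit.* If a pending flag remains, choose the $z$-branch, which falls under case 2. Otherwise choose the $q'$-branch, which has the same target and heights.

*Zero test.* If the tested counter has a flag, choose the $z$-branch. Otherwise that counter is not short, and its value is zero if it is exact. The $q'$-branch then stays in case 3 or 4.

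The two entry sentences preserve well-formedness and leave the other counter unchanged. So it suffices to consider a short or exact counter on which the instruction acts.

*Increment entry.* Choose a fresh witness for the quantifier. It has one flag and height zero. Every other height rises by the number of flags at that element. Thus an exact value $k$ becomes the exact value $k+1$, and the configuration remains losing. A short counter remains short, with the new element placed first among the witnesses.

*Decrement entry.* A flag is removed at some element $y$, and each height falls by the number of flags remaining at that element.

First suppose that the counter is exact, or short with $j\ge1$. If $y\ne y_0$, then $y_0$ now has one flag and negative height, so the counter is short. If $y=y_0$, the list $y_1,y_2,\dots$ shows that the counter is exact with value $k-1$, or still short, respectively. In the exact case the configuration remains losing.

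Finally, suppose that the counter is short with $j=0$. Heights at a state are nonnegative, so $y_0$ had two flags and height zero. It now has one flag and height $-1$, or two flags and height $-2$. In both cases the counter is short.

The model thus satisfies (1) and makes $T$ true, while $q_s\to g$ is not true. By soundness, $T\nvdash q_s\to g$. ∎
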